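\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem}{Theorem}

\begin{document}

\title{{\bf Transition matrix and flat-histogram weights in nearly linear time}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Transition matrix Monte Carlo obtains the density of states from a random walk in energy, at a cost at least quadratic in the number $N$ of spins. We prove that, for the Ising ferromagnet in any dimension $d\ge2$, nearly linear time suffices outside an arbitrarily narrow window around the critical energy. After $N^{o(1)}$ operations of preparation, the entropy and the transition matrix at any such level are computed deterministically, with error below any fixed power of $1/N$, in time polynomial in $\ln N$. The ordered phase and the lowest levels are included. This gives the flat-histogram flip rates at these levels without a first pass, and the whole table asymptotically costs less than one tunneling event.
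\end{abstract}

\section{Introduction}

In transition matrix Monte Carlo \cite{wts,JSP,wang}, the density of states $n(E)$ of a system of $N$ spins is found from the broad-histogram equation \cite{oliveira}
\begin{equation}
n(E)\,T_\infty(E\to E')=n(E')\,T_\infty(E'\to E).
\label{bh}
\end{equation}
Here $T_\infty(E\to E')$ is the fraction of single-spin flips that lead to energy $E'$, averaged over the states of energy $E$. Wang's flat-histogram algorithm \cite{wang} estimates these averages during a simulation and feeds them back into the flip rate, so as to approach the multicanonical ensemble \cite{berg}. A second pass with frozen rates is then a true Markov chain.

The cost of this procedure grows quickly with size. Reference~\cite{wang} reports a tunneling time of $L^{2.8}$ sweeps on the $L\times L$ lattice. Flat-histogram walks are slower than free diffusion in three dimensions as well \cite{dayal}, and optimized weights give about $(N\ln N)^2$ flips numerically \cite{trebst}. Among rigorous sampling methods, that of Harris and Kolmogorov \cite{HK} reaches relative error $\varepsilon$ with about $N/\varepsilon^2$ canonical samples of $N$ spins each. This number is optimal in the worst case if only energies are recorded. Chen, Chen, Liu and Zhang \cite{CCLZ} have recently reduced the time to $N^{2-c}$ for a single partition function, in regimes where single spins can be sampled exactly and quickly.

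Deterministic methods have been more restricted. The square lattice has an exact formula \cite{beale}. In higher dimensions there are series for the entropy per spin \cite{andren}, and polynomial-time approximations of the partition function at sufficiently low temperature \cite{HPR}. Tu \cite{tu} computes the free energy per spin in a high-temperature interval, in time subexponential in the number of digits. These results do not give the individual numbers $n(E)$ of a finite three-dimensional lattice.

We show that, for the ferromagnet, both $\ln n(E)$ and $T_\infty$ can be computed with error $\varepsilon$, at all energies outside an arbitrarily narrow fixed critical window, in a total time
\begin{equation}
N k^{O(1)}+\exp\bigl(O(k^{1-1/d}\ln k)\bigr),\qquad k=\lceil\ln(N/\varepsilon)\rceil .
\label{cost}
\end{equation}
When $\varepsilon$ is a power of $1/N$, this is $N(\ln N)^{O(1)}$, which matches the length of the table up to logarithms. No unproved mixing hypothesis is used.

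Several ingredients are borrowed. Extracting coefficients from an approximate partition function by Fourier inversion is due to Jain, Perkins, Sah and Sawhney \cite{JPSS}, who obtain polynomial-time algorithms for matchings and independent sets. The conditioning in Section~3 follows Dobrushin and Tirozzi \cite{DT}. The continuation of series is Barvinok's \cite{barvinok}. Their generation uses the sparse walls of Zbarsky \cite{zbarsky} and the selection rule of Nederlof \cite{nederlof}, as does Ref.~\cite{tu}. Analyticity and mixing away from the critical point come from Refs.~\cite{ott,DG,DGR}. The new step is the passage from the infinite system at real temperature to single levels of a finite lattice. It works in both phases, down to the ground state, and needs no zero-free region for the finite lattice.

Below we introduce generating functions for the transition matrix and return from them to fixed energy. We then compute their series and give the flat-histogram rates. The main theorem and a comparison with tunneling times follow.

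\section{Generating Functions for the Transition Matrix}

We take $E(\sigma)=-\sum_{\langle uv\rangle}\sigma_u\sigma_v$ on the periodic lattice of even side $L$, with $N=L^d$. The number of unsatisfied bonds is even. We call it $2h(\sigma)$, so that $E=-dN+4h$. Let $n_m$ be the number of states with $h=m$. Let $n_{m,j}$ count those among them in which exactly $j$ bonds at the origin are unsatisfied. Translation invariance gives, for $E=-dN+4m$,
\begin{equation}
n(E)=n_m=\sum_{j=0}^{2d}n_{m,j},\qquad
T_\infty\bigl(E\to E+4(d-j)\bigr)=\frac{n_{m,j}}{n_m}.
\label{nT}
\end{equation}
Reversing one sublattice maps $E$ to $-E$ and $j$ to $2d-j$. So only $0\le m\le dN/4$ is needed. Define
\[
Q_j(z)=\sum_m n_{m,j}z^m,\qquad Q(z)=\sum_jQ_j(z).
\]
At $x=e^{-4\beta}$ the canonical distribution is $P_x(\sigma)=x^{h(\sigma)}/Q(x)$. For $x$ different from the critical value $x_c$, we use the limits $L\to\infty$
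\[
g(x)=\lim\frac{\ln Q(x)}N,\qquad T_j(x)=\lim\frac{Q_j(x)}{Q(x)},\qquad
\mu(x)=xg'(x)=\frac14\sum_j jT_j(x).
\]
The function $\mu$ is nondecreasing, with $\mu(0)=0$ and $\mu(1)=d/4$. It is continuous at $x_c$, by Ref.~\cite{onsager} for $d=2$ and Ref.~\cite{ADS} for $d\ge3$. The critical energy per spin is $-e_c$, where $e_c=d-4\mu(x_c)$.

Fix $\delta>0$. We call a level \emph{regular} if $\bigl||E|/N-e_c\bigr|\ge\delta$. By continuity there are rational numbers $0<x_1<x_c<x_2<1$ such that each regular level with $E\le0$ has $m=N\mu(x)$ for some $x$ in
\[
X=[0,x_1]\cup[x_2,1].
\]
We put $\kappa=2$ for $x<x_c$ and $\kappa=1$ for $x>x_c$. Throughout, $L$ is large, and $c,C$ are positive constants that depend only on $d$ and $\delta$ and may change from line to line.

The two ends of $X$ are described by sums over bond sets $F$ with parity conditions. At high temperature, put $w=(1-\sqrt z)/(1+\sqrt z)$. Each bond has weight $(1+w\sigma_u\sigma_v)/(1+w)$. The indicator of $j$ unsatisfied bonds at the origin is a fixed linear combination of products $\prod_{v\in A}\sigma_v$, where $A$ consists of sites at distance at most one from the origin. Therefore
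\begin{equation}
Q_j(z)=2^N(1+w)^{-dN}\,\Xi_j(w).
\label{high}
\end{equation}
Here $\Xi_j$ is the same combination of the sums $\sum_F w^{|F|}$, taken over the sets $F$ whose sites of odd degree are exactly those of $A$.

At low temperature, put $w=\sqrt z$. Call $F$ \emph{closed} if it has an even number of bonds on every elementary square. In this case $\Xi_j(w)$ denotes $\sum_F w^{|F|}$ over the closed sets with exactly $j$ bonds at the origin.

In both cases write $\Xi=\sum_j\Xi_j$, and call two bonds adjacent if they enter a common parity condition. Then $\Xi$ is the partition function of a gas of connected bond sets, and at most $C^n$ such sets of size $n$ contain a given bond. The standard cluster expansion \cite{KP,FV} gives a small $w_0>0$ and functions $\psi,\pi_j$, analytic in $|w|<2w_0$ and independent of $L$, such that
\begin{equation}
\ln\Xi=N\psi+O(e^{-cL}),\qquad \Xi_j/\Xi=\pi_j+O(e^{-cL}),\qquad |w|\le w_0 .
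\label{cluster}
\end{equation}
The error terms have no Taylor coefficients of order below $L/8$, because clusters of that size do not feel the periodicity. Near $z=1$, Eq.~(\ref{high}) gives $g=\ln2-d\ln(1+w)+\psi(w)$ and $T_j=\pi_j(w)$.

\begin{lemma}\label{lowlemma}
Near $z=0$ the functions $g(z)=\psi(\sqrt z)$ and $T_j(z)=\pi_j(\sqrt z)$ are analytic, and $g(z)=z^d+O(z^{d+1})$. For complex $|z|\le w_0^2$,
\[
\bigl|Q_j(z)-2e^{Ng(z)}T_j(z)\bigr|\le e^{-cL}Q(|z|).
\]
The two terms on the left have the same Taylor coefficients below order $L/16$.
\end{lemma}

\begin{proof}
The unsatisfied bonds of a state form a closed set. Conversely, let a closed set have fewer than $L$ bonds. In each direction it misses one of the $L^{d-1}$ straight loops around the lattice. These loops and the elementary squares generate all cycles modulo 2. So the set meets every cycle evenly, and it is the set of unsatisfied bonds of exactly two states. The same follows for any closed set whose components all have fewer than $L$ bonds.

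The remaining closed sets have total absolute weight at most
\[
\Xi(|w|)\,dN\sum_{n\ge L}(Cw_0)^n\le e^{-cL}\,\Xi(|w|).
\]
Hence $|Q_j(z)-2\Xi_j(w)|\le2e^{-cL}\Xi(|w|)$, and in particular $\Xi(|w|)\le Q(|z|)$. Also $Q_j$ and $2\Xi_j$ agree below order $L$ in $w$, so $\psi$ and $\pi_j$ are even. Equation~(\ref{cluster}) now gives the bound and the agreement of coefficients. The smallest excitation is one reversed spin, which gives the term $z^d$.
\end{proof}

We fix a rational $x_0>0$ with $x_0\le\min(x_1,w_0^2)$ and $\mu(x_0)\le1/64$. The next step extends the finite-size estimate over all of $X$.

\begin{lemma}\label{reallemma}
The functions $g$ and $T_j$ are analytic in a complex neighborhood of $X$. Uniformly for real $x\ge0$ in a neighborhood of $X$,
\begin{equation}
Q_j(x)=\kappa e^{Ng(x)}\bigl[T_j(x)+O\bigl(\exp(-L^{0.6})\bigr)\bigr].
\label{real}
\end{equation}
\end{lemma}

The proof uses the random-cluster model with cluster weight 2 and bond parameter $p=1-\sqrt x$ \cite{grimmett}. Let $\Lambda_n=[-n,n]^d$, let $\mathcal E_n$ be its set of bonds, and let $\phi^0_n,\phi^1_n$ be its free and wired measures. For a bond $e$ at the origin, set
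\[
\Delta_n(p)=\phi_n^1(e\text{ open})-\phi_n^0(e\text{ open}).
\]
This is nonincreasing in $n$. We need four known results.
\begin{itemize}
\item[(i)] In infinite volume, the probability that all bonds of a finite set are open is analytic in $p$ at every $p\in(0,1)$ other than $p_c$ \cite{ott,DG}. (For $d=2$, duality relates the two phases.)
\item[(ii)] For $p<p_c$, $\phi_n^1(0\leftrightarrow\partial\Lambda_n)$ decays exponentially in $n$ \cite{DRT}.
\item[(iii)] For $d\ge3$ and each $p>p_c$, $\Delta_n(p)$ decays faster than any power of $n$ \cite[Proposition 1.5]{DGR}.
\item[(iv)] For $d\ge3$ and $p>p_c$ there are $\ell$ and $\eta>0$ with the following property. For all large $r$, under the free measure on the slab $[-\ell,\ell]^{d-2}\times[-r,r]^2$, the center is connected to any given site with probability at least $\eta$ \cite{bodineau,severo}.
\end{itemize}

\begin{proof}[Proof of Lemma~\ref{reallemma}]
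Neighborhoods of $x=0$ and $x=1$ have been treated above. For the rest, we first show that
\begin{equation}
\Delta_n(p)\le C\exp(-cn^{0.63})
\label{Delta}
\end{equation}
uniformly on compact subsets of $(0,p_c)$ and $(p_c,1)$. For $p<p_c$, the usual coupling gives $\Delta_n\le2\phi^1_{n-1}(0\leftrightarrow\partial\Lambda_{n-1})$. The right side increases with $p$, so (ii) suffices. Duality then settles $d=2$. For $d\ge3$ and $p>p_c$ we make (iii) uniform by a recursion, a simple variant of the coarse graining in Ref.~\cite{DGR}.

Fix $p_1>p_c$, take $\ell,\eta$ from (iv) at $p_1$, and let $p\ge p_1$. The shell $r<|y|_\infty\le r'$, with $r'=r+2\ell+1$, is a union of $2d$ flat boxes. Two sites of one box that differ in one coordinate lie in a copy of a slab inside that box. Any two sites of the shell are linked by at most $3d$ such steps. Each site of $\partial\Lambda_r$ has a bond into the shell. By the FKG inequality and monotonicity, any two sites of $\partial\Lambda_r$ are therefore connected within $\mathcal E_{r'}\setminus\mathcal E_r$ with probability at least $\eta'=\eta^{6d}(p_1/2)^2$, whatever the state of the other bonds.

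Now reveal the annulus $\mathcal E_{2n}\setminus\mathcal E_n$ outward, one shell at a time. If the clusters of two given sites of $\partial\Lambda_n$ both reach a shell, they merge in it with conditional probability at least $\eta'$. Summing over pairs of sites, the probability that two distinct clusters cross the annulus is at most $Cn^{2d}e^{-cn}$.

Couple $\omega\sim\phi^0_{3n}$ and $\omega'\sim\phi^1_{3n}$ so that $\omega\le\omega'$. They differ somewhere on $\mathcal E_{2n}$ with probability at most $|\mathcal E_{2n}|\Delta_n$. Suppose that they agree there and that at most one cluster crosses the annulus. Two sites of $\partial\Lambda_n$ joined outside $\mathcal E_n$ in $\omega'$ are then joined within the annulus. So $\omega$ and $\omega'$ induce the same boundary condition on $\Lambda_n$. In all other cases, the conditional probabilities that $e$ is open differ by at most $\Delta_n$. Thus
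\[
\Delta_{3n}\le Cn^{2d}\Delta_n(\Delta_n+e^{-cn})
\]
for large $n$, uniformly in $p\ge p_1$.

With these constants, $a_n=9^d(C+1)n^{2d}(\Delta_n+e^{-cn})$ satisfies $a_{3n}\le a_n^2$. At any given $p>p_1$, (iii) provides a large $n$ with $a_n<1/e$. By continuity this inequality holds in a neighborhood of $p$, and there $\Delta_{3^in}\le\exp(-2^i)$ for all $i$. Since $\ln2/\ln3>0.63$, compactness gives Eq.~(\ref{Delta}).

The probability that all bonds of a set $F$ are satisfied is $p^{-|F|}$ times the probability that they are all open. By inclusion and exclusion, $Q_j/Q$ is a linear combination of such terms, with $F$ a set of bonds at the origin. So (i) shows that $T_j$ is analytic, and hence so is $g$. On $\Lambda_n$ with $n=L/2-1$, both the periodic and the infinite-volume measures lie stochastically between $\phi^0_n$ and $\phi^1_n$. This gives $|Q_j/Q-T_j|\le C\Delta_n$. Finally,
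\[
\frac{d}{dx}\bigl[\ln Q(x)-Ng(x)\bigr]=\frac N{4x}\sum_j j\Bigl(\frac{Q_j(x)}{Q(x)}-T_j(x)\Bigr).
\]
We integrate from $x_0$, or from $x=1$, where the bracket is $\ln\kappa+O(e^{-cL})$. Together with Eq.~(\ref{Delta}), this yields Eq.~(\ref{real}).
\end{proof}

\section{Return to Fixed Energy}

To isolate one coefficient of $Q_j$ we need its values on a circle $z=xe^{i\theta}$, $-\pi<\theta\le\pi$. Only a very short arc turns out to matter when $x>x_0$. On that arc, positivity of the coefficients carries the real estimate into the complex plane.

\begin{lemma}\label{complexlemma}
Fix $A>0$, and let $L$ be large enough in terms of $A$. Let $z=xe^{i\theta}$ with $x\in X$. If $x\le x_0$ or $N\theta^2\le A\sqrt L$, then
\[
\bigl|Q_j(z)-\kappa e^{Ng(z)}T_j(z)\bigr|\le\exp(-cL^{0.6})\,Q(x).
\]
\end{lemma}

\begin{proof}
For $x\le x_0$ this is Lemma~\ref{lowlemma}. Otherwise put $R=2(A\sqrt L/N)^{1/2}$, and consider on $|s|\le R$ the analytic function
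\[
G(s)=\kappa^{-1}Q_j(xe^s)e^{-Ng(xe^s)}-T_j(xe^s).
\]
Write $s=s_1+is_2$. We have $|Q_j(xe^s)|\le Q(xe^{s_1})\le2\kappa e^{Ng(xe^{s_1})}$. Since $g$ is real on the real axis,
\[
|\mathrm{Re}\,g(xe^s)-g(xe^{s_1})|\le Cs_2^2 .
\]
Hence $|G|\le C\exp(CA\sqrt L)$ on the disc. On its real diameter, $|G|\le C\exp(-L^{0.6})$ by Lemma~\ref{reallemma}.

In either half disc, the harmonic measure of the diameter seen from $|s|\le R/2$ is at least an absolute constant. The two-constants theorem \cite{ransford} gives $|G(i\theta)|\le\exp(-cL^{0.6})$ for $|\theta|\le R/2$. It remains to multiply by $\kappa|e^{Ng(z)}|\le C\exp(CA\sqrt L)\,Q(x)$.
\end{proof}

Next we control the rest of the circle and the size of the wanted coefficient. At the lowest energies nearly all excitations are isolated reversed spins, each of which raises $h$ by $d$. The modulus of $Q_j$ can then have $d$ peaks on the circle. Accordingly, let $\|\theta\|$ be the distance from $\theta$ to $(2\pi/d)\mathbb Z$ if $x\le x_0$, and let $\|\theta\|=|\theta|$ otherwise.

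\begin{lemma}\label{locallemma}
There is a constant $m_0$ with the following property. If $m\ge m_0$, $x\in X$ and $|N\mu(x)-m|\le1$, then $cm\le Nx^d\le Cm$, and
\begin{align}
P_x(|h-m|\ge r)&\le C\exp\bigl(-c\min(r^2/m,r)\bigr),\label{tail}\\
|Q_j(xe^{i\theta})|&\le\bigl[\exp(-cm\|\theta\|^2)+e^{-cN}\bigr]Q(x),\label{decay}\\
n_mx^m&\ge N^{-C}Q(x).\label{lower}
\end{align}
\end{lemma}

\begin{proof}
By Lemma~\ref{lowlemma} and monotonicity, $cx^d\le\mu(x)\le Cx^d$ on $X$. This is the first claim. For small real $s$, the second derivative of $g(xe^s)$ in $s$ is $O(x^d)$. So Lemma~\ref{reallemma} gives
\[
\bigl\langle e^{s(h-m)}\bigr\rangle_x=e^{-sm}\,Q(xe^s)/Q(x)\le Ce^{Cms^2}.
\]
Markov's inequality gives Eq.~(\ref{tail}). In particular $\langle(h-m)^2\rangle_x\le Cm$.

We prove Eq.~(\ref{decay}) first for $x>x_0$. A \emph{star} is a site together with its neighbors. Choose $cN$ disjoint, mutually nonadjacent stars, disjoint from the star of the origin, and fix all other spins. The stars are now independent, and each configuration of a star has probability at least $c$. If $d+1$ neighbors are plus and $d-1$ are minus, reversing the center changes $h$ by exactly one. So each star contributes to the characteristic function of $h$ a factor of modulus at most $1-2c+c|1+e^{i\theta}|\le1-c'\theta^2$. This proves the bound.

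For the other statements we condition differently. Let $B$ be a cube of fixed size that contains the star of the origin. We take it large enough to hold in its interior $d-1$ pairs of neighboring sites, no two pairs touching. Let $S$ consist of the sites of the even sublattice that are neither in $B$ nor adjacent to it, so that $|S|\ge N/4$. Call a site of $S$ \emph{loose} if its neighbors all have the same spin. Let $\nu$ be the number of loose sites, and $\tau$ the configuration of all the other spins. Note that $\tau$ determines which sites are loose. Given $\tau$,
\[
h=h(\tau)+dY,\qquad Y\sim\mathrm{Binomial}(\nu,\rho),\qquad\rho=\frac{x^d}{1+x^d},
\]
where $h(\tau)$ is the value of $h$ when every loose spin agrees with its neighbors.

Suppose $x\le x_0$. Each site of $S$ that is not loose has an unsatisfied bond of its own, so $\nu\ge N/4-2h$. As $m\le N/64+1$, Eq.~(\ref{tail}) shows that $\nu\ge N/8$ except with probability $e^{-cN}$. For such $\nu$,
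\[
|1-\rho+\rho e^{id\theta}|^\nu\le\exp\bigl(-cNx^d(1-\cos d\theta)\bigr)\le\exp(-c'm\|\theta\|^2).
\]
The bonds at the origin are determined by $\tau$, so Eq.~(\ref{decay}) follows.

For Eq.~(\ref{lower}), let $x\in X$ be arbitrary and put $q=2^{-2d}$. The indicator that a given site is loose equals $2q$ times the sum of all even products of its neighboring spins, the empty product included. By Griffiths' inequality its mean is at least $2q$. Since $\nu\le|S|$, it follows that $P_x(\nu\ge q|S|)\ge q$. Also, the conditional mean $h(\tau)+d\nu\rho$ has mean square distance at most $Cm$ from $m$. By Chebyshev's inequality, a set of $\tau$ of probability at least $q/2$ therefore satisfies
\[
\nu\ge q|S|,\qquad|h(\tau)+d\nu\rho-m|\le C\sqrt m .
\]
Given such a $\tau$, set all spins of $B$ to plus and then reverse some of the chosen pairs. Each pair adds $2d-1$ to $h$. So we can arrange that the resulting $\tau'$ has $h(\tau')\equiv m\pmod d$. The loose sites are unchanged, and $|h(\tau')-h(\tau)|\le C$. Hence $P_x(\tau')\ge x^CP_x(\tau)$. Each $\tau'$ arises from at most $2^{|B|}$ configurations $\tau$.

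Given $\tau'$, the event $h=m$ requires $Y$ to equal an integer within $C\sqrt m$ of its mean. The variance of $Y$ is at least $cm$. For $m\ge m_0$, the local limit theorem for the binomial distribution gives this event probability at least $c/\sqrt N$. Thus $P_x(h=m)\ge cx^C/\sqrt N$. Since $x^d\ge c/N$, this is Eq.~(\ref{lower}).
\end{proof}

\section{Series Algorithm}

We still have to evaluate $g$ and $T_j$ to about $k$ digits. We shall need $O(k)$ terms of the series, and direct enumeration would cost a large power of $N/\varepsilon$. The cost becomes subpolynomial when the lattice is cut along walls that contain few bonds of $F$.

\begin{lemma}\label{serieslemma}
In both expansions, the Taylor coefficients of $\psi$ and $\pi_j$ through order $K$ can be computed exactly in $\exp\bigl(O(K^{1-1/d}\ln K)\bigr)$ bit operations.
\end{lemma}

\begin{proof}
Put $b=\lceil K^{1/d}\rceil$. Take a periodic lattice whose side $L'$ is the least multiple of $2b$ above $8K$. By the remark after Eq.~(\ref{cluster}), it suffices to find $\Xi_j$ on this lattice through order $K$. The logarithm and the quotient of the series then take polynomial time.

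Call $y$ the \emph{base} of the bond from $y$ to $y+e_i$. Every condition on $F$, including the condition at the origin, involves only bonds whose bases lie in one unit cube. Let $W_{i,a}$ be the set of bonds whose base has $i$th coordinate equal to $a$ modulo $b$. For each $i$, these $b$ sets partition the bonds. If $|F|\le K$, there is thus a least $a=a_i(F)$ with $|F\cap W_{i,a}|\le K/b$.

We enumerate all choices of $(a_1,\dots,a_d)$ and of $F_0=F\cap\bigcup_iW_{i,a_i}$ with $|F_0|\le dK/b$. There are $\exp(O(K^{1-1/d}\ln K))$ choices. For each one, the undetermined bonds have their bases in separate cubic cells of side $b-1$. No condition involves undetermined bonds of two different cells. So the sum over $F$ factorizes over the cells, and conditions involving no undetermined bond are checked directly.

We sum over a cell by adding its bases in lexicographic order. Only the bonds at the last $O(b^{d-1})$ bases have to be remembered, which gives $2^{O(b^{d-1})}$ states. For each state we keep a polynomial that records $|F|$ and all $db$ numbers $|F\cap W_{i,a}|$. Terms with $|F|>K$ are discarded, so there are at most $(K+1)^{db+1}$ terms. We multiply the polynomials of the cells and the monomial of $F_0$. We then retain the terms for which $a_i(F)=a_i$ for all $i$, as can be read from the exponents.

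Every admissible $F$ is counted exactly once. All integers have $K^{O(1)}$ bits. Both $b^{d-1}$ and $b$ are $O(K^{1-1/d})$, which gives the stated cost.
\end{proof}

The series need not converge on all of $X$, so we continue them analytically. Each half of $X$ corresponds to a segment $[0,w_1]$ in the appropriate variable $w$. By Lemma~\ref{reallemma}, each $f\in\{\psi,\pi_j\}$ is analytic and bounded in a complex neighborhood of this segment. For $1/2<\alpha<1$, put
\[
\varphi(v)=\frac{\ln(1-\alpha v)}{\ln(1-\alpha)},\qquad R_\alpha=\frac{1+\alpha}{2\alpha}>1 .
\]
Then $\varphi(0)=0$ and $\varphi(1)=1$. For $|v|\le R_\alpha$, the number $1-\alpha v$ has positive real part and modulus between $(1-\alpha)/2$ and $2$. So $\varphi(v)$ lies within $2/|\ln(1-\alpha)|$ of $[0,1]$.

Fix a rational $\alpha$ close enough to 1. For all $w$ within a small fixed distance of the segment, $v\mapsto f(w\varphi(v))$ is then analytic and uniformly bounded on $|v|\le R_\alpha$. Its Taylor polynomial of degree $K$, evaluated at $v=1$, gives $f(w)$ with error $O(R_\alpha^{-K})$. This polynomial depends only on the coefficients of $f$ through order $K$. For $|z|\le x_0$ we simply sum the original series.

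Arithmetic with $K^{O(1)}$ digits suffices throughout. Thus, once $K=O(k)$ coefficients are stored, $g$, $T_j$ and $\mu$ can be evaluated with error $e^{-Bk}$, for any fixed $B$, in $k^{O(1)}$ operations.

\section{Flat-Histogram Algorithm}

We can now give the rule for a regular level $m$. If $m<m_0$, Lemma~\ref{lowlemma} gives $n_{m,j}$ exactly, as the coefficient of $z^m$ in $2e^{Ng(z)}T_j(z)$.

If $m\ge m_0$, we find a rational $x\in X$ with $|N\mu(x)-m|\le1$ by bisection. This takes $O(\ln N)$ evaluations, since $\mu$ is Lipschitz on $X$. With a large constant $A$, we take
\[
D=\bigl\lceil A(\sqrt{mk}+k)\bigr\rceil
\]
equally spaced angles $\theta\in(2\pi/D)\mathbb Z$ in $(-\pi,\pi]$. We keep only those with $m\|\theta\|^2\le Ak$, and set
\begin{equation}
\hat n_{m,j}=\frac{\kappa e^{Ng(x)}}{x^mD}\;\mathrm{Re}\sum_{\theta\text{ kept}}
e^{N[g(xe^{i\theta})-g(x)]-im\theta}\;T_j(xe^{i\theta}).
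\label{rule}
\end{equation}
The prefactor is stored through its logarithm. The estimates $\hat n(E)$ and $\hat T_\infty$ follow from Eq.~(\ref{nT}).

The flip rate is then
\begin{equation}
a(E\to E')=\min\bigl(1,\hat n(E)/\hat n(E')\bigr).
\label{rate}
\end{equation}
With exact values this is the rate of Ref.~\cite{wang}, by Eq.~(\ref{bh}). Inside the critical window any positive numbers may be used for $\hat n$. The rates are fixed before the run, so the process is a reversible Markov chain from its first step. Its stationary distribution is proportional to $1/\hat n(E(\sigma))$. Neither running averages nor a least-squares fit is needed at the regular levels.

\section{Some Results}

\begin{theorem}
Fix $d\ge2$ and $\delta>0$. There is a deterministic algorithm with the following property. Let $L$ be even and large, let $e^{-\sqrt L}\le\varepsilon\le1/2$, and put $k=\lceil\ln(N/\varepsilon)\rceil$. After
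\[
\exp\bigl(O(k^{1-1/d}\ln k)\bigr)=(N/\varepsilon)^{o(1)}
\]
bit operations of preparation, any level $E$ with $\bigl||E|/N-e_c\bigr|\ge\delta$ is treated in $k^{O(1)}$ further operations. The algorithm decides whether $n(E)=0$. If not, it returns $\ln n(E)$ and all elements $T_\infty(E\to E')$, each with absolute error at most $\varepsilon$.
\end{theorem}

\begin{proof}
The levels $m<m_0$ are exact. For $m\ge m_0$, Eq.~(\ref{lower}) shows that $n_m>0$. The sum over all $D$ angles obeys
\[
\frac1D\sum_\theta e^{-im\theta}Q_j(xe^{i\theta})=\sum_{m'\equiv m\ (\mathrm{mod}\ D)}n_{m',j}\,x^{m'} .
\]
Three changes turn this identity into Eq.~(\ref{rule}).

First, we drop the terms $m'\ne m$. Since $\min(D^2/m,D)\ge Ak$, Eq.~(\ref{tail}) bounds them by $Ce^{-cAk}Q(x)$.

Second, we drop the angles with $m\|\theta\|^2>Ak$. By Eq.~(\ref{decay}), this costs at most $(e^{-cAk}+e^{-cN})Q(x)$.

Third, we replace $Q_j$ by $\kappa e^{Ng}T_j$ at the kept angles. If $x>x_0$, then $m\ge cN$. As $k\le2\sqrt L$, these angles satisfy $N\theta^2\le CA\sqrt L$. So Lemma~\ref{complexlemma} applies for every $x$, and the cost is at most $\exp(-cL^{0.6})Q(x)$.

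Given any constant $B$, we choose first $A$ and then $L$ large. The total error is then at most $e^{-Bk}Q(x)\le\varepsilon N^{-B}Q(x)$. For $B$ large enough, Eq.~(\ref{lower}) gives
\[
|\hat n_{m,j}-n_{m,j}|\le\varepsilon\,n_m/N .
\]
By Eq.~(\ref{nT}), the errors in $\ln n(E)$ and $T_\infty$ are $O(\varepsilon/N)$.

The number of kept angles is at most $d\bigl(1+D\sqrt{Ak/m}\bigr)=O(k^{3/2})$, and they can be listed directly. Summing Lemma~\ref{complexlemma} over $j$ shows that the exponentials in the sum in Eq.~(\ref{rule}) are bounded. It is therefore enough to know $g$ and $T_j$ with error $e^{-B'k}$ for a constant $B'$. By Section~4, this requires series of order $O(k)$, computed once by Lemma~\ref{serieslemma}, and then $k^{O(1)}$ operations per value.
\end{proof}

There are $O(N)$ levels, so the whole regular table has the cost stated in Eq.~(\ref{cost}). The omitted levels are a fraction of about $2\delta/d$ of the spectrum. Under the rate (\ref{rate}), the stationary probability of a level is proportional to $n(E)/\hat n(E)$. The histogram is thus flat within a factor $e^{2\varepsilon}$ over all nonempty regular levels. Lemma~\ref{reallemma} also gives the finite-lattice $\ln Z$ at any fixed noncritical temperature, with error $\varepsilon$ in the same range, in time $(N/\varepsilon)^{o(1)}$.

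For comparison, take any reversible single-spin-flip chain, with any weights. The long-run number of steps per round trip between $\{h\le m\}$ and $\{h\ge m+W\}$ is the reciprocal of the capacity between these sets \cite{BdH}. Use $(h-m)/W$, truncated to $[0,1]$, as a test function in the Dirichlet principle. A flip changes $h$ by at most $d$, so the capacity is at most $d^2/(2W^2)$. A round trip therefore takes at least $2W^2/d^2$ steps on average. Across any fixed fraction of the spectrum this is at least $cN^2$, even with perfect weights. For $\varepsilon$ any fixed power of $1/N$, the complete regular table costs less than one such trip, by a factor of $N$ up to logarithms.

\section{Conclusion}

Away from the critical energy, the transition matrix and the density of states of the Ising ferromagnet can be computed in nearly linear total time, in every dimension. The dependence on the error is subpolynomial, in place of the Monte Carlo factor $\varepsilon^{-2}$.

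The result is asymptotic. The algorithm uses finitely many constants depending on $d$ and $\delta$. We have proved that they exist but have not estimated them, and we make no claim about timings at practical sizes. The theorem does not cover the critical window or spin glasses, and it does not shorten the tunneling time of the walk itself. For the ferromagnet, it confines the need for simulation to a narrow window, with the density of states known at both edges.

\end{document}
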